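\documentclass[notitlepage]{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Spin Glass Order on the Percolated Hypercube and on High-dimensional Product Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the Edwards--Anderson spin glass on the $d$-dimensional hypercube when each edge is kept with probability $c/d$ and carries a symmetric random coupling $J$. Fern\'andez, Mart\'in-Mayor, Parisi and Seoane predicted that this model enters a spin glass phase at the temperature given by the Bethe approximation. We prove their prediction: the overlap of two independent samples is macroscopic with probability bounded away from zero if and only if $c\,\E\tanh^2(\beta J)>1$.

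The result holds without an external field or any other perturbation, and for every symmetric coupling of finite variance. It extends to Cartesian products of bounded-degree graphs with a mild spectral gap, including tori whose side is almost the square root of the dimension. The main step shows that, although these graphs expand poorly, correlations between neighbouring spins force correlations between typical pairs of spins.
\end{abstract}

\section{Introduction and main results}
In 1975, Edwards and Anderson \cite{EA75} proposed an Ising model with couplings of random sign as a description of disordered magnets. We consider its bond-diluted version. Let $G$ be a graph with vertex set $V$, order $n$ and average degree $d$, and let $G_p$ contain each edge of $G$ independently with probability $p=c/d$. Give the edges of $G_p$ independent couplings $J_e$, distributed as a symmetric random variable $J$ with $0<\E J^2<\infty$. The \emph{Gibbs measure} at inverse temperature $\beta>0$ is
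\[
\mu(\sigma)\propto\exp\Big(\beta\sum_{xy\in E(G_p)}J_{xy}\sigma_x\sigma_y\Big),\qquad \sigma\in\{\pm1\}^V .
\]
Independent samples $\sigma^1,\sigma^2,\ldots$ from $\mu$ are called \emph{replicas}, and $\la\cdot\ra$ denotes the average over them. The \emph{overlap} is $R=\frac1n\sum_x\sigma^1_x\sigma^2_x$, so that
\[
\la R^2\ra=\frac1{n^2}\sum_{x,y\in V}\la\sigma_x\sigma_y\ra^2 .
\]
There is \emph{spin glass order} if $\E\la R^2\ra$ stays bounded away from zero as the graph grows. Whether this happens for the standard models on lattices of fixed dimension is a long-standing open problem.

When $G$ is complete we obtain the model of Viana and Bray \cite{VB85}, whose transition is governed by
\[
\lambda=c\,\E\tanh^2(\beta J).
\]
Guerra and Toninelli \cite{GT04} proved that its overlap vanishes for $\lambda<1$. That the paramagnetic phase cannot extend past $\lambda=1$ is an instance of the Kesten--Stigum bound of Coja-Oghlan, Efthymiou, Jaafari, Kang and Kapetanopoulos \cite{CEJKK18}.

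The complete graph has no geometry, and a natural next case is the hypercube $Q^d$. For percolation alone, Ajtai, Koml\'os and Szemer\'edi showed that the two graphs have the same threshold.
\begin{thm}[\cite{AKS82}]\label{t:AKS}
Let $c>1$ be a constant and let $p=c/d$. With probability tending to one, $Q^d_p$ has a component of order $\Omega(2^d)$.
\end{thm}
This was extended to products of bounded-degree graphs by Lichev \cite{L22} and by Diskin, Erde, Kang and Krivelevich \cite{DEKK22,DEKK24}.

Fern\'andez, Mart\'in-Mayor, Parisi and Seoane \cite{FMPS10} proposed the spin glass on $Q^d_p$ with $J=\pm1$ as a mean-field model with a notion of distance. They called it the random connectivity hypercube. Using the Bethe approximation they predicted its critical temperature, and they tested the corresponding prediction numerically on a variant with fixed degrees.

\begin{question}[Prediction of {\cite[equation (2)]{FMPS10}}]\label{q:main}
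Let $J=\pm1$ and $p=c/d$. Does spin glass order on $Q^d_p$ appear precisely when $c\tanh^2\beta>1$?
\end{question}

It is not enough to know that $Q^d_p$ is locally a tree, since the same is true of a disjoint union of many copies, which has no order. Moreover, two configurations that agree on one facet of $Q^d$ and disagree on the opposite facet have $R=0$, although they satisfy almost the same bonds. In percolation one joins such regions by sprinkling. In a spin glass, however, adding an edge can decrease correlations.

The closest results concern the \emph{undiluted} model, whose degree grows with the dimension. Its free energy converges to that of the Sherrington--Kirkpatrick model; see Marinari, Mourrat and Parisi \cite{MMP26} and the references there. For Gaussian couplings and a Gaussian external field, Aronow, Lopatto, Marinari and Parisi \cite{ALMP26} very recently identified the limiting law of the overlap in windows of bounded diameter, and they cite a zero-field counterpart. In a field, they also report a formally verified extension to the global overlap on tori of quasi-polynomial side \cite[Remark 1.7]{ALMP26}. Their method uses both the growing degree and the log-concavity of the Gaussian law, and neither is available in Question \ref{q:main}.

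We answer Question \ref{q:main} affirmatively, for general couplings and a wider class of graphs. Fix a constant $C\ge1$, and let $\mathrm{gap}(H)$ be the second smallest Laplacian eigenvalue of a graph $H$. We call a Cartesian product $G=\square_{i=1}^tG^{(i)}$ \emph{admissible} if, for every $i$,
\[
2\le |V(G^{(i)})|\le 2^t,\qquad \Delta(G^{(i)})\le C,\qquad \mathrm{gap}(G^{(i)})\ge \frac{\log^{12}t}{t}.
\]
For large $t$ this includes the hypercube, every product of connected graphs of bounded order (regular or not), and the torus $(\mathbb Z/N\mathbb Z)^t$ for $3\le N\le\sqrt t/\log^6t$. We keep $C,c,\beta$ and the law of $J$ fixed and let $t\to\infty$. An event holds \textbf{whp} if its probability tends to one.

\begin{thm}\label{t:main}
Let $G$ be admissible and let $p=c/d$.
\begin{enumerate}[(a)]
\item If $\lambda\le1$, then for every $\epsilon>0$, \textbf{whp} $\la\one_{|R|\ge\epsilon}\ra\le e^{-\Omega(n)}$.
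\item If $\lambda>1$, then for every $\eta>0$ there is $\delta>0$ such that $\Prb\left[\la R^2\ra\ge\delta\right]\ge1-\eta$ for all large $t$.
\end{enumerate}
In particular, there is spin glass order if and only if $\lambda>1$.
\end{thm}
Part (a) adapts the second moment argument of \cite{GT04}, and our main contribution is part (b). Spins in different components of $G_p$ are uncorrelated, so $G_p$ always has a component of order at least $n\la R^2\ra$. Thus (b), with $\beta$ large, is a spin glass counterpart of Theorem \ref{t:AKS}.

Behind (b) lies a principle that holds at every temperature: local order implies global order. Its simplest form is as follows.
\begin{thm}\label{t:localglobal}
Let $G$ be admissible and let $p=c/d$. Then
\[
\frac1{|E(G)|}\sum_{xy\in E(G)}\E\left[\la\sigma_x\sigma_y\ra^2\right]\le 2\sqrt{\E\la R^2\ra}+o(1).
\]
\end{thm}
The sum is over the edges of $G$, almost none of which belong to $G_p$.

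Section \ref{s:prelim} fixes notation and collects tools, and Section \ref{s:high} proves Theorem \ref{t:main}(a). In Section \ref{s:local} we show that $\lambda>1$ forces local order. Section \ref{s:global}, which contains the main new argument, passes from local to global order and proves Theorems \ref{t:localglobal} and \ref{t:main}(b). Section \ref{s:disc} lists some open questions.

\section{Preliminaries}\label{s:prelim}
From now on $G$ is admissible. Every degree lies in $[t,Ct]$, and $2^t\le n\le2^{t^2}$. Implicit constants may depend on any parameter that does not vary with $t$. We treat large parameters as integers.

For $f,g\in\mathbb R^V$, let $(f,g)=\frac1n\sum_xf_xg_x$ and $\|f\|^2=(f,f)$, and let $fg$ be the coordinatewise product. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ is the usual Frobenius norm. Let $L$ be the Laplacian of $G$ and put $P=I-L/d$. If $G$ is regular, then $P$ averages over neighbours. In general,
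\begin{equation}\label{e:link}
(f,Pf)=\frac1{|E(G)|}\sum_{xy\in E(G)}f_xf_y\qquad\text{for }f\in\{\pm1\}^V .
\end{equation}

\subsection{Replicas}
The edges of $G_p$ are \emph{open} and the other edges of $G$ are \emph{closed}. We write $\omega$ for the disorder, that is, for $G_p$ together with its couplings. Put $\theta=\tanh(\beta J)$, and let $\theta_e=\tanh(\beta J_e)$ for open $e$ and $\theta_e=0$ for closed $e$. Then
\[
\mu(\sigma)\propto\prod_{xy\in E(G)}(1+\theta_{xy}\sigma_x\sigma_y),\qquad \E\theta_e=0,\qquad \E\theta_e^2=\lambda/d .
\]
A path $\gamma$ has length $|\gamma|$ and weight $\theta_\gamma=\prod_{e\in\gamma}\theta_e$. We set
\[
\tau^{ab}=\sigma^a\sigma^b,\qquad \tau=\tau^{12},\qquad R_{ab}=(\tau^{ab},\one),\qquad \chi=\la R^2\ra .
\]

\begin{lemma}\label{l:gamma}
Let $v$ be a vector and $T$ a matrix, both of norm at most one. Then $\la(\sigma^2,v)^2\ra\le\sqrt\chi$ and $\la(\sigma^2,T\sigma^3)^2\ra\le\chi$.
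\end{lemma}
\begin{proof}
Let $\Gamma_{xy}=\la\sigma_x\sigma_y\ra$, so that $\|\Gamma\|\le\|\Gamma\|_F=n\sqrt\chi$. The first quantity is $n^{-2}v^{\mathsf T}\Gamma v\le\|\Gamma\|/n$. The second is $n^{-2}\operatorname{tr}(\Gamma T\Gamma T^{\mathsf T})\le n^{-2}\|\Gamma\|_F^2$.
\end{proof}

\subsection{Preliminary lemmas}
We use the bounded differences inequality and the Moore bound for irregular graphs. We also use the standard fact that, for $\delta\le1$, the unit ball of a $j$-dimensional Euclidean space has a $\delta$-net of size at most $(3/\delta)^j$.

\begin{lemma}[\cite{M89}]\label{l:mcd}
Let $X$ be a function of independent variables, and suppose that altering the $i$-th variable changes $X$ by at most $c_i$. Then $\Prb[|X-\E X|\ge s]\le2\exp(-2s^2/\sum_ic_i^2)$ for all $s>0$.
\end{lemma}
\begin{lemma}[\cite{AHL02}]\label{l:moore}
A graph with average degree $\bar d\ge2$ and girth greater than $r$ has at least $(\bar d-1)^{\lfloor r/2\rfloor}$ vertices.
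\end{lemma}

The product structure gives the following estimates.
\begin{lemma}\label{l:host}\leavevmode
\begin{enumerate}[(a)]
\item The degree of a uniformly random vertex of $G$ has variance at most $C^2t$.
\item The spectrum of $P$ lies in $[-2C,1]$. For every $\rho>0$, at most $2n\exp(-\rho^2t/(2C^2))$ eigenvalues have modulus at least $\rho$.
\item At most $(Cj\sqrt t)^j$ closed walks of length $j$ start at any given vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
The degree in (a) is a sum of $t$ independent variables in $[1,C]$. Similarly, a uniformly random eigenvalue of $L$ is a sum of $t$ independent variables in $[0,2C]$, and its mean is $d\ge t$. So Lemma \ref{l:mcd} gives (b). A closed walk of length $j$ alters at most $j/2$ coordinates. We may list these in at most $t^{j/2}$ ways, and each step then has at most $Cj$ options.
\end{proof}

Let $r=\log^3t$. Form $G'$ from $G_p$ by deleting every edge that lies on a cycle of $G_p$ of length at most $r$, or that meets a vertex whose degree in $G$ exceeds $d+t^{3/4}$. Let $\mathbb T$ be the Galton--Watson tree with Poisson$(c)$ offspring and independent edge weights distributed as $\theta$.

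\begin{lemma}\label{l:limit}
Fix $k$. The order of the ball of radius $k$ around a vertex of $G_p$ has bounded moments of every order, uniformly in the vertex and in $t$. Moreover, let $f$ be a function of a rooted weighted ball of radius $k$, bounded by a polynomial in the order of the ball. Then $\frac1n\sum_xf(G',x)\to\E f(\mathbb T)$ in probability.
\end{lemma}
\begin{proof}
The first statement follows by comparison with a branching process with offspring law $\mathrm{Bin}(Ct,p)$. By Lemma \ref{l:host}(a) and (c), the expected number of deleted edges is at most
\[
O(n/\sqrt t)+n\sum_{j=3}^r(cCr/\sqrt t)^j=o(n).
\]
By the moment bound and Cauchy--Schwarz, the expected number of vertices within distance $k$ in $G_p$ of a deleted edge is also $o(n)$.

Now take two independent uniform vertices. \textbf{Whp} they are at distance more than $2k+2$ in $G$ and have degree $(1+o(1))d$. As observed in \cite{L22}, adjacent degrees differ by at most $C$, so the same estimate holds for all vertices within distance $k$ of them. In a breadth-first exploration each vertex therefore has $\mathrm{Bin}((1+o(1))d,p)$ children. Thus the two balls converge in total variation to independent balls of $\mathbb T$. By uniform integrability, the mean of $\frac1n\sum_xf(G',x)$ converges to $\E f(\mathbb T)$ and its variance tends to zero.
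\end{proof}

\section{High temperature}\label{s:high}
Almost all eigenvalues of $P$ are small, and this lets us compute the second moment of the partition function as on the complete graph.

\begin{proof}[Proof of Theorem \ref{t:main}(a)]
Let $Z=2^{-n}\sum_\sigma\prod_{xy}(1+\theta_{xy}\sigma_x\sigma_y)$, and let $f$ be uniform on $\{\pm1\}^V$. For $\epsilon\ge0$, by \eqref{e:link},
\[
\E\left[Z^2\la\one_{|R|\ge\epsilon}\ra\right]
=\E_f\Big[\one_{|(f,\one)|\ge\epsilon}\prod_{xy\in E(G)}\Big(1+\frac\lambda df_xf_y\Big)\Big]
\le\E_f\left[\one_{|(f,\one)|\ge\epsilon}\,e^{\lambda n(f,Pf)/2}\right].
\]
Let $U$ be spanned by the eigenvectors of $P$ with eigenvalue at least $t^{-1/4}$. Then $\one\in U$, and $\dim U\le ne^{-\Omega(\sqrt t)}$ by Lemma \ref{l:host}(b). Hence the unit ball of $U$ has a $\frac1t$-net of size $e^{o(n)}$. Let $v$ be the net point nearest to the projection $f_U$ of $f$. Then $|(v,\one)-(f,\one)|\le1/t$ and, since $\lambda\le1$,
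\[
\tfrac\lambda2(f,Pf)\le\tfrac12\|f_U\|^2+o(1)=(v,f)-\tfrac12\|v\|^2+o(1).
\]
The function $\varphi(z)=z^2/2-\log\cosh z$ is even, convex and positive for $z\ne0$. For fixed $v$,
\[
\E_f\,e^{n(v,f)-n\|v\|^2/2}=e^{-\sum_x\varphi(v_x)}\le e^{-n\varphi((v,\one))}.
\]
Summing over the net gives
\begin{equation}\label{e:second}
\E\left[Z^2\la\one_{|R|\ge\epsilon}\ra\right]\le e^{-n\varphi(\epsilon)+o(n)}.
\end{equation}

Now condition on $G_p$ and on all the $|J_e|$, so that only the signs are random. The conditional mean of $Z$ is one. \textbf{Whp} its conditional second moment is $e^{o(n)}$, by \eqref{e:second} with $\epsilon=0$, and $\sum_eJ_e^2=O(n)$, by the law of large numbers. In that case the Paley--Zygmund inequality gives $Z\ge\frac12$ with conditional probability $e^{-o(n)}$.

Changing the sign of $J_e$ changes $\log Z$ by at most $2\beta|J_e|$. By Lemma \ref{l:mcd}, the conditional probability that $\log Z$ is $\delta n$ away from its conditional mean is at most $2e^{-\Omega(\delta^2n)}$. That mean is therefore at least $-o(n)$, and \textbf{whp} $Z\ge e^{-o(n)}$. Markov's inequality and \eqref{e:second} finish the proof.
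\end{proof}

\section{Local order}\label{s:local}
In this section $\lambda>1$. We measure local order by
\[
Y=\la\|P\tau\|^2\ra,
\]
which in a regular graph is the mean square of the overlap on the neighbourhood of a vertex.

\begin{prop}\label{p:local}
For every sequence $\epsilon_t\to0$, the event $\mathcal A=\{Y\le\epsilon_t\}$ has probability $o(1)$.
\end{prop}

On $\mathcal A$, short-range correlations are those of a tree with free boundary. For $\lambda>1$, such correlations give a negative direction of the \emph{Bethe Hessian} \cite{WF09,SKZ14}. On the other hand, the random signs make this matrix positive definite. We start with the correlations.

\begin{lemma}\label{l:paths}
For each fixed $j\ge1$,
\[
\E\Big[\frac{\one_{\mathcal A}}n\sum_\gamma\big|\la\sigma_{x_0}\sigma_{x_j}\ra-\theta_\gamma\big|\Big]=o(1),
\]
where the sum is over the paths $\gamma=(x_0,\ldots,x_j)$ in $G_p$.
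\end{lemma}
\begin{proof}
Let $A$ be the adjacency matrix of $G$ divided by $d$. Then $\|A\|\le C$, and $A-P$ is diagonal with entries $\deg_G(x)/d-1$. By Lemma \ref{l:host}(a), $\|A\one-\one\|=o(1)$ and $\|A\tau-P\tau\|=o(1)$, uniformly in $\tau$.

Let $S\subseteq\{0,\ldots,j\}$ have at least two elements, and write $\sigma_S=\prod_{i\in S}\sigma_{x_i}$. Put $D_i=\operatorname{diag}(\tau)$ for $i\in S$ and $D_i=I$ otherwise. Summing over all walks of length $j$ in $G$,
\begin{equation}\label{e:walks}
\frac1{nd^j}\sum_{x_0,\ldots,x_j}\la\sigma_S\ra^2=\big\la(\one,D_0AD_1\cdots AD_j\one)\big\ra\le C^j\sqrt Y+o(1).
\end{equation}
Indeed, for $i=\max S\ge1$, the vector $AD_i\cdots AD_j\one$ is within $o(1)$ of $P\tau$.

Let $\omega^\gamma$ be obtained from $\omega$ by opening the edges of $\gamma$ with fresh couplings, and let $\la\cdot\ra^\gamma$ be its Gibbs average. The expectation in the lemma equals
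\begin{equation}\label{e:insert}
\frac1n\Big(\frac p{1-p}\Big)^j\sum_{\gamma\subseteq G}\E\Big[\one_{\{\text{all edges of $\gamma$ are closed}\}}\one_{\{\omega^\gamma\in\mathcal A\}}\big|\la\sigma_{x_0}\sigma_{x_j}\ra^\gamma-\theta_\gamma(\omega^\gamma)\big|\Big].
\end{equation}
There are $O(nd^j)$ paths. So, for fixed $J_0$, the event that a fresh coupling has modulus above $J_0$ contributes $O(\Prb[|J|>J_0])$, with a constant independent of $J_0$.

Outside this event, the new Gibbs measure is $\mu$ reweighted by $\prod_{xy\in\gamma}(1+\theta_{xy}(\omega^\gamma)\sigma_x\sigma_y)$, which lies between two positive constants. Hence $\omega^\gamma\in\mathcal A$ implies $Y(\omega)=O(\epsilon_t)$. Expanding the product in the numerator and denominator also gives
\[
\big|\la\sigma_{x_0}\sigma_{x_j}\ra^\gamma-\theta_\gamma(\omega^\gamma)\big|=O\Big(\sum_{|S|\ge2}|\la\sigma_S\ra|\Big).
\]
By \eqref{e:walks} and Cauchy--Schwarz, this part of \eqref{e:insert} is $o(1)$. Finally let $J_0\to\infty$.
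\end{proof}

For $0\le u<1$, the Bethe Hessian of $G'$ is the symmetric matrix $\Lambda(u)$ defined by
\[
(\Lambda(u)W)_x=W_x+\sum_{y:\,xy\in E(G')}\frac{u^2\theta_{xy}^2W_x-u\theta_{xy}W_y}{1-u^2\theta_{xy}^2}.
\]
The next proof combines the weighted Ihara--Bass correspondence \cite{WF09} with the encoding of walks that Mohanty, O'Donnell and Paredes \cite{MOP20} used for random signings.

\begin{lemma}\label{l:hessian}
For each fixed $0<u<\lambda^{-1/2}$, \textbf{whp} $\Lambda(u)$ is positive definite.
\end{lemma}
\begin{proof}
Let $B$ act on functions on the directed edges of $G'$ by
\[
(Bh)_{x\to y}=\sum_{z\ne y:\,xz\in E(G')}\theta_{xz}h_{z\to x}.
\]
Suppose that $\Lambda(u')W=0$ with $W\ne0$ and $0<u'\le u$. Put $h_{x\to y}=(W_x-u'\theta_{xy}W_y)/(1-u'^2\theta_{xy}^2)$. This definition gives $W_x=h_{x\to y}+u'\theta_{xy}h_{y\to x}$, while $\Lambda(u')W=0$ reads $W_x=u'\sum_z\theta_{xz}h_{z\to x}$. Hence $h\ne0$ and $h=u'Bh$. Since $\Lambda(0)=I$, it suffices by continuity to show that \textbf{whp} the spectral radius of $B$ is less than $1/u$. By Markov's inequality, this follows from
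\begin{equation}\label{e:trace}
\E\|B^\ell\|_F^2\le\lambda^\ell e^{o(\ell)},\qquad\text{where }\ell=t^3 .
\end{equation}

Expand $\|B^\ell\|_F^2$ as a sum over pairs of non-backtracking walks of length $\ell$ with a common first vertex. Each pair appears at most $Ct$ times. After averaging over the signs, only pairs using every edge an even number of times remain. The union $H$ of such a pair is connected, has at most $\ell$ edges and has girth greater than $r$. The pair contributes at most $\prod_{e\in E(H)}\theta_e^2$.

The \emph{shape} of a pair is obtained by relabelling its vertices in order of first appearance. A shape with $v$ vertices and $e$ edges has at most $n(d+t^{3/4})^{v-1}$ embeddings among the vertices of $G$ of degree at most $d+t^{3/4}$. As $v-1\le e\le\ell$ and $\log n=o(\ell)$, its expected contribution is at most
\[
Ctn(d+t^{3/4})^{v-1}(\lambda/d)^e\le\lambda^\ell e^{o(\ell)} .
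\]

It remains to show that there are $e^{o(\ell)}$ shapes. Traverse the two walks in turn. Call a step \emph{fresh} if it reaches a new vertex, \emph{closing} if it takes a new edge to a known vertex, and \emph{old} otherwise. There are $g=e-v+1$ closing steps. If $g\ge1$, then Lemma \ref{l:moore} gives $(1+2(g-1)/v)^{\lfloor r/2\rfloor}\le v$, and so $g=O(\ell\log\ell/r)$.

Since the walks do not backtrack, an old step never directly follows a fresh step in the same walk. The walks therefore split into $O(g+1+\ell/r)$ pieces, each of which is a closing step, a run of fresh steps, or a run of at most $r/2$ old steps. By the girth condition, a piece of the last kind is determined by its ends. So the shape is determined by the type, length and final label of each piece. The number of shapes is thus $\exp(O(\ell\log^2\ell/r))=e^{o(\ell)}$, which proves \eqref{e:trace}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:local}]
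We will choose constants $u\in(1/\lambda,\lambda^{-1/2})$ and $k\ge1$. Let
\[
W_x=\lambda^{-k}\sum_{\gamma:x\to v}\theta_\gamma\sigma_v,\qquad \Phi_x=\la W_x(\Lambda(u)W)_x\ra,
\]
where the sum is over the paths of length $k$ from $x$ in $G'$. Balls of bounded radius in $G'$ are trees. Thus $\Phi_x$ is a linear combination of correlations $\la\sigma_v\sigma_w\ra$, where $v$ and $w$ are joined by a unique path of length at most $2k+1$ in $G'$. Define $\Phi_x^*$ by replacing each correlation with the weight of that path.

Let $N_v$ be the order of the ball of radius $2k+1$ around $v$ in $G'$. At most $N_v$ of these paths start at $v$, and the total absolute coefficient of each in $\sum_x\Phi_x$ is $O(N_v)$. Since $\E N_v^3=O(1)$, Lemma \ref{l:paths} and Cauchy--Schwarz give
\begin{equation}\label{e:replace}
\E\Big[\frac{\one_{\mathcal A}}n\sum_x|\Phi_x-\Phi_x^*|\Big]=o(1).
\end{equation}
By Lemma \ref{l:limit}, $\frac1n\sum_x\Phi_x^*$ converges in probability to its expectation $\phi_k(u)$ on $\mathbb T$. By Lemma \ref{l:hessian}, \textbf{whp} $\sum_x\Phi_x\ge0$. So if $\phi_k(u)<0$, then \eqref{e:replace} forces $\Prb[\mathcal A]=o(1)$.

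To compute $\phi_k(u)$, put spins on $\mathbb T$ so that the products $\sigma_x\sigma_y$ along edges are conditionally independent with means $\theta_{xy}$. Their correlations are then exactly the path weights. The variables $\pi_{xy}=\theta_{xy}\sigma_x\sigma_y$ are independent copies of a variable $\pi$ with $\E\pi=\E\pi^2=\lambda/c$. At the root $x$,
\[
X_k:=\sigma_xW_x=\lambda^{-k}\sum_{\gamma}\prod_{e\in\gamma}\pi_e
\]
is the Kesten--Stigum martingale \cite{KS66}. It has mean one and satisfies $\E X_k^2=1+\E X_{k-1}^2/\lambda$. It therefore converges in $L^2$ to some $X$ with $\E X=1$ and $\E X^2=\lambda/(\lambda-1)$.

The offspring law is Poisson. Hence the expectation of a sum over the neighbours $y$ of the root $x$ is $c$ times the expectation for two independent copies of $\mathbb T$ joined by an edge $xy$. In that tree, with $z=\pi_{xy}/\lambda$, we have $\sigma_xW_x=X_k+zX'_{k-1}$ and $\sigma_yW_y=X'_k+zX_{k-1}$. Consequently, as $k\to\infty$,
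\[
\phi_k(u)\to\phi(u):=\E X^2+c\,\E\,\frac{u^2\pi^2a^2-u\pi ab}{1-u^2\pi^2},\qquad a=X+zX',\quad b=X'+zX,
\]
where $X,X'$ and $\pi$ are independent. Note that $b-za=(1-z^2)X'$ and $a-zb=(1-z^2)X$. This gives
\[
\phi(1/\lambda)=\E X^2-c\,\E[zaX']=\E X^2-1-\E X^2/\lambda=0 .
\]
By symmetry we may replace $a^2$ by $(a^2+b^2)/2$ in $\phi$. Differentiating then gives
\[
\phi'(1/\lambda)=-c\,\E\Big[\pi\,\frac{(a-zb)(b-za)}{(1-z^2)^2}\Big]=-c\,\E[\pi XX']=-\lambda .
\]
Thus $\phi(u)<0$ for $u$ slightly above $1/\lambda$, and $\phi_k(u)<0$ for large $k$.
\end{proof}

\section{From local to global order}\label{s:global}
In this section $\lambda>0$ is arbitrary. Aizenman and Contucci \cite{AC98} observed that if weak random bonds can be added to a spin glass without changing its law appreciably, then its overlaps satisfy certain quadratic identities. We would like to add such bonds between arbitrary pairs of vertices, but $G$ only has edges between neighbours.

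An open path whose inner vertices have degree two acts as a single weak bond between its ends. Such paths of length $t/\log^4t$ are so numerous in $G_p$ that one more goes unnoticed. They are too short to join typical vertices. However, the identities are linear in the bond, so we may combine paths with \emph{signed} coefficients, and a Chebyshev polynomial then imitates a uniformly random pair. We use three scales,
\[
k=\frac t{\log^5t},\qquad K=\frac t{\log^4t},\qquad m=\frac t{\log^2t},
\]
which satisfy $k=o(K)$, $K\log t=o(m)$ and $m=o(t)$.

We first construct the coefficients. Chebyshev polynomials enter here as in spectral bounds on the diameter \cite{CFM94}.

\begin{lemma}\label{l:M}
There is a deterministic matrix $M$ indexed by $V$ such that
\begin{enumerate}[(a)]
\item $(f,Mf)=(f,\one)^2+o(1)\|f\|^2$, uniformly in $f$;
\item the absolute values in each row and each column of $M$ sum to at most $6^k$;
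\item $M_{xy}=0$ unless $K/2\le \mathrm{dist}_G(x,y)\le3K$.
\end{enumerate}
\end{lemma}
\begin{proof}
The matrix $\tilde P=I-L/(2Ct)$ is symmetric and stochastic. On $\one^\perp$ its spectrum lies in $[0,1-g]$, where $g=\log^{12}t/(2Ct^2)$. With $T_k$ the Chebyshev polynomial of degree $k$, put
\[
M_0=\frac{T_k(\tilde P/(1-g))}{T_k(1/(1-g))}.
\]
The denominator is at least $\frac12(1+\sqrt{2g})^k$, which tends to infinity. Since $|T_k|\le1$ on $[0,1]$, the matrix $M_0$ fixes $\one$ and has norm $o(1)$ on $\one^\perp$. The absolute values of the coefficients of $T_k$ sum to at most $3^k$, so $M_0$ satisfies (b). Its entries vanish at distances above $k$.

Each $G^{(i)}$ is connected, so it has a spanning forest of stars, each with at least two vertices. Permuting each star cyclically moves every vertex by distance one or two. Let $S$ be the permutation matrix that does this in each of the first $K$ coordinates. Then $M=M_0S$ has all three properties.
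\end{proof}

A \emph{tunnel} from $x$ to $y$ is a path in $G$ from $x$ to $y$, of length at most $16K$, all of whose inner vertices are isolated in $G_p$. To find tunnels we work in disjoint projections of $G$, which are the source of independence in \cite{DEKK22,DEKK24}.

\begin{lemma}\label{l:tunnel}
If $M_{xy}\ne0$, then there is a tunnel from $x$ to $y$ with probability $1-e^{-\Omega(t)}$, uniformly in $x$ and $y$.
\end{lemma}
\begin{proof}
Consider vertices $v,w$ at distance at most three, allowing $v=w$, and fix a shortest path between them. There are at least $t-3$ coordinates $i$ that are constant along it. For each, let $Z_i$ be a copy of the path in which the $i$-th coordinate has been moved to an adjacent value.

Distinct $Z_i$ are at distance at least two from each other. The events that all vertices of $Z_i$ are isolated are therefore independent, and each has probability at least $(1-p)^{4Ct}=\Omega(1)$. So with probability $1-e^{-\Omega(t)}$ there is a walk from $v$ to $w$, of length between two and five, whose inner vertices are isolated.

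Now take a shortest path $x=x_0,\ldots,x_j=y$, where $j\le3K$. We apply the above to polynomially many pairs. With probability $1-e^{-\Omega(t)}$, each $x_i$ has a neighbour $z_i$ in $G$ that is isolated in $G_p$, and each neighbour of $x_i$ is joined to each neighbour of $x_{i+1}$ by such a walk. Passing through $z_0,\ldots,z_j$ gives a walk from $x$ to $y$ of length at most $5j+2\le16K$, and this walk contains a tunnel.
\end{proof}

We cannot test the identities against every vector $\tau$ at once. We therefore discard the part of $\tau$ that is invisible to $P$, which leaves few possibilities.

\begin{lemma}\label{l:psi}
For each fixed $\rho\in(0,1)$ there is a deterministic symmetric matrix $\Psi$, with spectrum in $[0,1]$, such that
\begin{enumerate}[(a)]
\item the absolute values in each row of $\Psi$ sum to at most $3^m$;
\item all but $ne^{-\Omega(t)}$ eigenvalues of $\Psi$ are at most $e^{-\Omega(m)}$;
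\item if $\|f\|=1$, then $\|Pf\|^2\le\rho^2+5C^2(f,\Psi f)$ and $(f,Pf)\le\rho+(f,\Psi f)+o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q=(P/2C)^2$ and
\[
\Psi=\sum_{j\ge m\rho^2/(8C^2)}\binom mjQ^j(I-Q)^{m-j}.
\]
The absolute row sums of $P$ are at most $2C$, which gives (a). Consider an eigenvector of $P$ with eigenvalue $z$. Its eigenvalue under $\Psi$ is $\Prb[\mathrm{Bin}(m,z^2/4C^2)\ge m\rho^2/(8C^2)]$. This is at least $1-e^{-\Omega(m)}$ if $|z|\ge\rho$, which gives (c). It is at most $e^{-\Omega(m)}$ if $|z|\le\rho/2$, which gives (b) by Lemma \ref{l:host}(b).
\end{proof}

Fix $\rho\in(0,1)$ and $\kappa\ge0$, and put $q=\Psi\tau$. Then $\|q\|\le1$ and $|q_x|\le3^m$. Given $x,y\in V$ and $|s|\le\frac12$, let $\la\cdot\ra_s$ be the average under $\mu$ reweighted by $1+s\sigma_x\sigma_y$. Write $\xi^a=\sigma^a_x\sigma^a_y$. For a symmetric function $f$ of $\sigma^1$ and $\sigma^2$,
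\begin{align}
\la f\ra_s&=\frac{\la f(1+s\xi^1)(1+s\xi^2)\ra}{(1+s\la\xi^1\ra)^2}\notag\\
&=\la f\ra+2s\la f(\xi^1-\xi^3)\ra+s^2\la f(\xi^1\xi^2-4\xi^1\xi^3+3\xi^3\xi^4)\ra+O(|s|^3\la|f|\ra).\label{e:taylor}
\end{align}
We may therefore define $F_{xy}$, $F^{(1)}_{xy}$ and $F^{(2)}_{xy}$, all functions of $\omega$, by
\begin{equation}\label{e:F}
e^{-\kappa\la R^2\ra_s}\la q_xq_y\ra_s=F_{xy}+sF^{(1)}_{xy}+s^2F^{(2)}_{xy}+O(|s|^3\la|q_xq_y|\ra).
\end{equation}
The following lemma says that the added bonds have no effect on average.

\begin{lemma}\label{l:stable}
$\frac1n\sum_{x,y}M_{xy}\,\E F^{(2)}_{xy}=o(1)$.
\end{lemma}
\begin{proof}
Choose $\alpha>0$ such that $\mathcal I=\{z:\alpha\le|z|\le1-\alpha\}$ satisfies $\Prb[\theta\in\mathcal I]>0$, and put
\[
\nu=\E[\theta^2\mid\theta\in\mathcal I]\ge\alpha^2,\qquad \zeta=\frac{p\,\Prb[\theta\in\mathcal I]}{1-p}=\Theta(1/t).
\]
For each pair with $M_{xy}\ne0$, fix an order on the paths from $x$ to $y$ of length at most $16K$. For such a path $\gamma$, let $\mathcal T_\gamma$ be the event that $\gamma$ is the first tunnel from $x$ to $y$. On $\mathcal T_\gamma$ all edges of $\gamma$ are closed. Let $\mathcal W_\gamma$ be the event that all edges of $\gamma$ have weights in $\mathcal I$, and that closing them produces a configuration in $\mathcal T_\gamma$.

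In this proof, $\omega^\gamma$ is obtained from $\omega$ by opening $\gamma$ with independent weights, distributed as $\theta$ conditioned on $\mathcal I$. Since the edges are independent, every bounded function $F$ satisfies
\begin{equation}\label{e:change}
\zeta^{-|\gamma|}\,\E[\one_{\mathcal W_\gamma}F(\omega)]=\E[\one_{\mathcal T_\gamma}F(\omega^\gamma)].
\end{equation}
Define a random matrix $\Xi$ by
\[
\Xi_{xy}=M_{xy}\sum_{\gamma:x\to y}\nu^{-|\gamma|}\big(\zeta^{-|\gamma|}\one_{\mathcal W_\gamma}-\one_{\mathcal T_\gamma}\big).
\]
Taking $F=1$ in \eqref{e:change} shows that $\E\Xi=0$. We need the following uniform estimate, which is proved below.

\begin{claim}\label{c:noise}
$\E\max_{f\in\{\pm1\}^V}|(\Psi f,\Xi\Psi f)|=o(1)$.
\end{claim}

We have $\frac1n\sum_{x,y}\Xi_{xy}F_{xy}=e^{-\kappa\chi}\la(q,\Xi q)\ra$. So Claim \ref{c:noise} and \eqref{e:change} give
\begin{equation}\label{e:balance}
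\frac1n\sum_{x,y}M_{xy}\sum_{\gamma:x\to y}\nu^{-|\gamma|}\,\E\big[\one_{\mathcal T_\gamma}\big(F_{xy}(\omega^\gamma)-F_{xy}(\omega)\big)\big]=o(1).
\end{equation}

Fix $\omega\in\mathcal T_\gamma$, and let $s$ be the product of the new weights on $\gamma$. Then
\begin{equation}\label{e:s}
\E s=0,\qquad \E s^2=\nu^{|\gamma|},\qquad |s|\le(1-\alpha)^{K/2}.
\end{equation}
Under $\mu$, the inner spins of $\gamma$ are uniform and independent of everything else. Averaging the new Gibbs factors over these spins leaves exactly $1+s\sigma_x\sigma_y$. Hence replicas for $\omega^\gamma$ can be coupled with replicas for $\la\cdot\ra_s$ so that they agree outside the interior of $\gamma$.

Put $\epsilon_x=\sqrt{\Psi_{xx}}\le1$ and $h_x=1+\la q_x^2\ra^{1/2}$. Then $\|h\|\le2$, and $\|\epsilon\|^2=\frac1n\operatorname{tr}\Psi\le e^{-\Omega(m)}$ by Lemma \ref{l:psi}(b). As $\Psi$ is positive semidefinite, $|\Psi_{xv}|\le\epsilon_x$ for all $v$. In the coupling, $q_x$ therefore changes by at most $32K\epsilon_x$, and likewise for $y$, while $R^2$ changes by at most $64K/n$. The reweighted measure has density at most three with respect to $\mu$, so
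\[
F_{xy}(\omega^\gamma)=e^{-\kappa\la R^2\ra_s}\la q_xq_y\ra_s+O(K^2)\big(\epsilon_xh_y+h_x\epsilon_y+h_xh_y/n\big).
\]
We now average over the new weights, using \eqref{e:F} and \eqref{e:s}:
\begin{align*}
\nu^{-|\gamma|}\,\E\big[F_{xy}(\omega^\gamma)-F_{xy}(\omega)\mid\omega\big]
=F^{(2)}_{xy}&+O\big((1-\alpha)^{K/2}h_xh_y\big)\\
&+O(K^2\alpha^{-32K})\big(\epsilon_xh_y+h_x\epsilon_y+h_xh_y/n\big).
\end{align*}

For given $x$ and $y$, the events $\mathcal T_\gamma$ are disjoint. Also, Lemma \ref{l:M}(b) and Cauchy--Schwarz give $\frac1n\sum_{x,y}|M_{xy}f_xg_y|\le6^k\|f\|\|g\|$ for all $f,g$. The error terms thus contribute at most
\[
6^k\left(e^{-\Omega(K)}+e^{O(K)}\big(e^{-\Omega(m)}+1/n\big)\right)=o(1)
\]
to \eqref{e:balance}. What remains is the sum in the lemma, with each term restricted to the event that a tunnel from $x$ to $y$ exists. Since $|F^{(2)}_{xy}|=O(9^m)$, Lemma \ref{l:tunnel} shows that removing this restriction costs $6^k9^me^{-\Omega(t)}=o(1)$.
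\end{proof}

\begin{proof}[Proof of Claim \ref{c:noise}]
Row $x$ of $\Xi$ depends only on the edges within distance $16K$ of $x$, and there are $e^{O(K\log t)}$ paths of length at most $16K$ from any vertex. So there is a deterministic $D=e^{O(K\log t)}=e^{o(m)}$ with two properties. The absolute row and column sums of $\Xi$ are at most $D$, so that $\|\Xi\|\le D$, and each edge affects at most $D$ rows.

Fix $f\in\{\pm1\}^V$ and let $v=\Psi f$. Altering one edge changes $(v,\Xi v)$ by at most $2D^29^m/n=e^{o(t)}/n$. There are at most $Ctn$ edges and $\E\Xi=0$, so Lemma \ref{l:mcd} gives
\begin{equation}\label{e:tail}
\Prb\big[|(v,\Xi v)|\ge1/t\big]\le2\exp(-ne^{-o(t)}).
\end{equation}

By Lemma \ref{l:psi}(b), all the vectors $\Psi f$ lie within some $\delta=e^{-\Theta(m)}$ of the unit ball of a space of dimension $ne^{-\Omega(t)}$. Take a $\delta$-net of this ball. For each net point, keep one vector $\Psi f$ within $2\delta$ of it, if there is one. We keep at most $\exp(ne^{-\Omega(t)})$ vectors, and every $\Psi f$ is within $4\delta$ of one of them.

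By \eqref{e:tail} and $n\ge2^t$, with probability at least $1-\exp(-2^{t/2})$ all the kept vectors satisfy $|(v,\Xi v)|<1/t$. The maximum in the claim is then at most $1/t+8\delta D=o(1)$. It is never more than $D$, and the claim follows.
\end{proof}

To apply Lemma \ref{l:stable}, note that $\xi^a\xi^b=\tau^{ab}_x\tau^{ab}_y$. By Lemma \ref{l:M}(a), uniformly in the replicas,
\begin{equation}\label{e:sum}
\frac1n\sum_{x,y}M_{xy}\,q_xq_y\,\xi^a\xi^b=(q\tau^{ab},M(q\tau^{ab}))=(q,\tau^{ab})^2+o(1).
\end{equation}

\subsection{Proof of Theorem \ref{t:localglobal}}
Take $\kappa=0$. Lemma \ref{l:stable}, \eqref{e:taylor} and \eqref{e:sum} give
\[
\E\big\la(q,\tau^{12})^2-4(q,\tau^{13})^2+3(q,\tau^{34})^2\big\ra=o(1).
\]
We have $(q,\tau^{13})=(\sigma^2,T\sigma^3)$, where $T=\operatorname{diag}(\sigma^1)\Psi\operatorname{diag}(\sigma^1)$ has norm at most one. Applying Lemma \ref{l:gamma} with $\sigma^1$ fixed, and dropping the last term, we obtain
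\[
\E\la(\tau,\Psi\tau)^2\ra\le4\,\E\chi+o(1).
\]
By \eqref{e:link}, the left-hand side of the theorem is $\E\la(\tau,P\tau)\ra$. By Lemma \ref{l:psi}(c) and Cauchy--Schwarz, this is at most $\rho+2\sqrt{\E\chi}+o(1)$. As $\rho>0$ is arbitrary, the theorem follows. \qed

\subsection{Proof of Theorem \ref{t:main}(b)}
Fix $\eta>0$. By Proposition \ref{p:local}, there is $\epsilon\in(0,1)$ with $\Prb[Y\le\epsilon]\le\eta/2$ for all large $t$. Choose $\rho$ with $\rho^2=\epsilon/2$. By Lemma \ref{l:psi}(c),
\begin{equation}\label{e:lower}
Y>\epsilon\quad\Longrightarrow\quad\la(\tau,\Psi\tau)^2\ra\ge\Big(\frac\epsilon{10C^2}\Big)^2 .
\end{equation}

We now take $\kappa$ large, so that the factor $e^{-\kappa\chi}$ selects the disorders with small $\chi$. Let $w_i$ and $\chi_i$ be the coefficients of $s^i$ in $\la q_xq_y\ra_s$ and $\la R^2\ra_s$. Then
\[
F^{(2)}_{xy}=e^{-\kappa\chi}\Big(w_2-\kappa\chi_1w_1-\kappa\chi_2w_0+\tfrac12\kappa^2\chi_1^2w_0\Big).
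\]
Using \eqref{e:taylor}, with separate replicas for separate factors, we have
\begin{align*}
w_2&=\la q_xq_y(\xi^1\xi^2-4\xi^1\xi^3+3\xi^3\xi^4)\ra,\\
\chi_1w_1&=4\la R_{45}^2\,q_xq_y(\xi^1-\xi^3)(\xi^4-\xi^6)\ra,\\
\chi_2w_0&=\la R_{34}^2\,q_xq_y(\xi^3\xi^4-4\xi^3\xi^5+3\xi^5\xi^6)\ra,\\
\chi_1^2w_0&=4\la R_{34}^2R_{67}^2\,q_xq_y(\xi^3-\xi^5)(\xi^6-\xi^8)\ra.
\end{align*}
Sum these against $M_{xy}/n$ using \eqref{e:sum}. The first term of $w_2$ becomes $\la(\tau,\Psi\tau)^2\ra+o(1)$. Up to $o(1)$, every other term becomes a numerical multiple of $\kappa^j\la g\,(q,\tau^{ab})^2\ra$. Here $j\le2$, and $g$ is a product of $j$ squared overlaps of disjoint pairs of replicas.

In each of these other terms, the replica $\sigma^2$ appears in neither $g$ nor $\tau^{ab}$. Moreover, $(q,\tau^{ab})=(\sigma^2,v)$, where $v=\sigma^1(\Psi\tau^{ab})$ has norm at most one. Averaging first over $\sigma^2$ with Lemma \ref{l:gamma} gives $\la g\,(q,\tau^{ab})^2\ra\le\chi^{j+1/2}$. Lemma \ref{l:stable} therefore yields absolute constants $A_1,A_2$ such that, for every fixed $\kappa>0$,
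\[
\E\big[e^{-\kappa\chi}\la(\tau,\Psi\tau)^2\ra\big]\le A_1\,\E\big[e^{-\kappa\chi}(1+\kappa\chi)^2\sqrt\chi\big]+o(1)\le\frac{A_2}{\sqrt\kappa}+o(1).
\]
Together with \eqref{e:lower}, this gives
\[
\Prb[\chi\le1/\kappa]\le\frac\eta2+e\Big(\frac{10C^2}\epsilon\Big)^2\frac{A_2}{\sqrt\kappa}+o(1).
\]
For large enough $\kappa$ and all large $t$, the right-hand side is below $\eta$. We may take $\delta=1/\kappa$. \qed

\section{Discussion}\label{s:disc}
Theorem \ref{t:main} locates the spin glass transition on every admissible product graph, but it does not determine the law of the overlap in the ordered phase. In view of the results of \cite{ALMP26} for the undiluted model, it is natural to ask for more.

\begin{question}
Let $\lambda>1$. On $Q^d_p$, does $(\tau,P\tau)-R^2$ tend to zero in probability? Does $R$ have the same asymptotic law as in the Viana--Bray model?
\end{question}

Our tunnels pass through isolated vertices. The second model of \cite{FMPS10} uses a random regular spanning subgraph of the hypercube, which has none.

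\begin{question}
Fix $z\ge3$ and let $J=\pm1$. Is there spin glass order on a uniformly random $z$-regular spanning subgraph of $Q^d$ whenever $(z-1)\tanh^2\beta>1$?
\end{question}

Finally, we prove nothing about lattices of fixed dimension. The spectral gap is used only in Lemma \ref{l:M}, where the degree of the Chebyshev polynomial must be smaller than the length of the paths that we can open unnoticed. On tori, this stops the argument when the side is about the square root of the dimension. It would be interesting to pass this scale.

\begin{thebibliography}{99}
\bibitem{AC98} M.~Aizenman and P.~Contucci. On the stability of the quenched state in mean-field spin-glass models. \emph{J. Stat. Phys.}, 92:765--783, 1998.
\bibitem{AKS82} M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi. Largest random component of a $k$-cube. \emph{Combinatorica}, 2:1--7, 1982.
\bibitem{AHL02} N.~Alon, S.~Hoory, and N.~Linial. The Moore bound for irregular graphs. \emph{Graphs Combin.}, 18:53--57, 2002.
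\bibitem{ALMP26} P.~M. Aronow, P.~Lopatto, E.~Marinari, and G.~Parisi. The local overlap law for the Edwards--Anderson model in high dimension. arXiv:2612.47098.
\bibitem{CFM94} F.~R.~K. Chung, V.~Faber, and T.~A. Manteuffel. An upper bound on the diameter of a graph from eigenvalues associated with its Laplacian. \emph{SIAM J. Discrete Math.}, 7:443--457, 1994.
\bibitem{CEJKK18} A.~Coja-Oghlan, C.~Efthymiou, N.~Jaafari, M.~Kang, and T.~Kapetanopoulos. Charting the replica symmetric phase. \emph{Comm. Math. Phys.}, 359:603--698, 2018.
\bibitem{DEKK22} S.~Diskin, J.~Erde, M.~Kang, and M.~Krivelevich. Percolation on high-dimensional product graphs. arXiv:2209.03722.
\bibitem{DEKK24} S.~Diskin, J.~Erde, M.~Kang, and M.~Krivelevich. Percolation on irregular high-dimensional product graphs. arXiv:2211.10139.
\bibitem{EA75} S.~F. Edwards and P.~W. Anderson. Theory of spin glasses. \emph{J. Phys. F}, 5:965--974, 1975.
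\bibitem{FMPS10} L.~A. Fern\'andez, V.~Mart\'in-Mayor, G.~Parisi, and B.~Seoane. Spin glasses on the hypercube. \emph{Phys. Rev. B}, 81:134403, 2010. arXiv:0911.4667.
\bibitem{GT04} F.~Guerra and F.~L. Toninelli. The high temperature region of the Viana--Bray diluted spin glass model. \emph{J. Stat. Phys.}, 115:531--555, 2004.
\bibitem{KS66} H.~Kesten and B.~P. Stigum. Additional limit theorems for indecomposable multidimensional Galton--Watson processes. \emph{Ann. Math. Statist.}, 37:1463--1481, 1966.
\bibitem{L22} L.~Lichev. The giant component after percolation of product graphs. \emph{J. Graph Theory}, 99:651--670, 2022.
\bibitem{MMP26} E.~Marinari, J.-C. Mourrat, and G.~Parisi. The Edwards--Anderson model in large dimension. arXiv:2612.39737.
\bibitem{M89} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, pages 148--188. Cambridge University Press, 1989.
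\bibitem{MOP20} S.~Mohanty, R.~O'Donnell, and P.~Paredes. Explicit near-Ramanujan graphs of every degree. In \emph{Proceedings of STOC}, 2020. arXiv:1909.06988.
\bibitem{SKZ14} A.~Saade, F.~Krzakala, and L.~Zdeborov\'a. Spectral clustering of graphs with the Bethe Hessian. In \emph{Advances in Neural Information Processing Systems 27}, 2014.
\bibitem{VB85} L.~Viana and A.~J. Bray. Phase diagrams for dilute spin glasses. \emph{J. Phys. C}, 18:3037--3051, 1985.
\bibitem{WF09} Y.~Watanabe and K.~Fukumizu. Graph zeta function in the Bethe free energy and loopy belief propagation. In \emph{Advances in Neural Information Processing Systems 22}, 2009.
\end{thebibliography}
\end{document}
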